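\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\bfu}{\mathbf u}
\newcommand{\W}{\mathcal{W}eb}
\newcommand{\Sch}{\mathcal{S}chur_{\bfu}}
\newcommand{\ASch}{\mathcal{S}chur^{\bullet}}
\newcommand{\DJM}{\mathcal S^{\mathrm{DJM}}_{\bfu}}
\newcommand{\HH}{\mathcal H}
\newcommand{\AH}{\widehat{\mathcal H}}
\newcommand{\G}{\mathcal G}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\M}{\mathsf M}
\newcommand{\X}{\mathsf X}
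\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\bga}{{\boldsymbol\gamma}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\SST}{SST}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The presentation of cyclotomic Schur algebras]
{A short proof of the diagrammatic presentation of cyclotomic Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song and Wang proved that their cyclotomic Schur category presents the
degenerate cyclotomic Schur algebras of Dipper--James--Mathas over any
commutative ring, and that its double SST basis corresponds to the cellular
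basis. We give a short proof of this theorem. The defining relations, read as
rules for removing the peaks of a diagram, yield a triangular factorization,
which reduces the spanning problem to level one. The relations are verified in
the Hecke algebra by one binomial recursion. No basis theorem for an affine
category is needed. The elementary diagram basis of the cyclotomic Schur
category is recovered as an application.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%==========================================================
\section{Introduction}

\subsection{Cyclotomic Schur algebras}

Dipper, James and Mathas \cite{DJM} attached to a cyclotomic Hecke algebra of
level $\ell$ a family of right ideals $M^\mu$, indexed by
$\ell$-multicompositions. The homomorphisms among these ideals make up the
cyclotomic Schur algebra. It has a cellular basis $\{\phi_{\bT\bS}\}$ indexed
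by pairs of semistandard tableaux of a common shape. We work with the
degenerate version, over an arbitrary commutative ring $\kk$ and with arbitrary
parameters $\bfu=(u_1,\dots,u_\ell)\in\kk^\ell$, $\ell\ge1$. We write $\DJM$
for the category formed by the $M^\mu$.

\subsection{Webs and red strands}

At level one, $\DJM$ is presented by the web category $\W$ of Brundan,
Entova-Aizenbud, Etingof and Ostrik \cite{BEEO}, and the cellular basis is
Green's codeterminant basis \cite{Gr}. Adding dots to $\W$ gives the affine web
category of \cite{SWweb}. Song and Wang \cite{SW} further added red strands to
obtain the affine Schur category $\ASch$, and they defined the cyclotomic Schur
category $\Sch$ as a quotient. A semistandard tableau $\bT$ of shape $\la$ and
type $\nu$ gives a diagram $[\bT]\colon\la\to\nu$ in $\Sch$. Its upside-down
image is denoted $[\bT]^\div$.

\subsection{Goal}

Our goal is a short proof of the main theorem of Song and Wang,
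\cite[Theorems C and D]{SW}.

\begin{introthm}[Theorems \ref{thm:G} and \ref{thm:main}]\label{th:A}
There is an isomorphism of categories $\G\colon\Sch\to\DJM$, given on
generators by \eqref{hat}. For $\ell$-multicompositions $\mu,\nu$ of $m$, the
morphisms
\[
[\bT]\circ[\bS]^\div\qquad
\big(\la\in\Par^\ell(m),\ \bT\in\SST(\la,\nu),\ \bS\in\SST(\la,\mu)\big)
\]
form a basis of $\Hom_{\Sch}(\mu,\nu)$, and
$\G([\bT]\circ[\bS]^\div)=\phi_{\bT\bS}$.
\end{introthm}

The main issue is to show that these morphisms span. In \cite{SW} this takes
four stages: a spanning theorem for affine webs from \cite{SWweb}, its extension
to $\ASch$, a bound on the dots in the cyclotomic quotient, and a straightening
by induction on degree, level and dominance. The functor $\G$ is constructed
there by way of a second presentation of $\ASch$ in characteristic zero, and its
values on the $[\bT]$ are found by a further induction on dominance.

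We use none of these intermediate results. Our inputs are the level one theory,
the PBW theorem for degenerate Hecke algebras, and the basis theorem of
\cite{DJM} to which Theorem~\ref{th:A} refers.

\subsection{Peak reduction}

Give a black strand of thickness $a$ that has $p$ red strands on its left the
height $pa$. Read from bottom to top, a diagram rises when a black strand
crosses a red one to the right, and it falls at a crossing of the opposite kind.
The defining relations say two things. A dot can be traded for dot-free diagrams
that climb no higher. A peak, that is, a rise followed by a fall, can be traded
for diagrams that stay strictly below it. Hence every morphism is a combination
of diagrams that first fall and then rise.

The rising diagrams have an easy normal form. It follows that every morphism is
a combination of composites
\begin{equation}\label{intro}
Z_\bbe\circ(w_1\otimes\dots\otimes w_\ell)\circ Z_\bga^\div ,
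\end{equation}
where $Z_\bbe$ and $Z_\bga$ are fixed diagrams and the $w_q$ are ordinary webs,
separated by red strands. Green's theorem, applied to each $w_q$, turns
\eqref{intro} into the spanning statement of Theorem~\ref{th:A}. Every step is
an exact identity, so there are no lower degree terms or cell ideals to track.

\subsection{The elementary diagram basis}

Once Theorem~\ref{th:A} is known, a comparison of top degree terms in the Hecke
algebra gives the other basis of $\Sch$ found by Song and Wang,
\cite[Theorem E]{SW}.

\begin{introthm}[Theorem \ref{thm:elem}]\label{th:B}
The bounded elementary diagrams from $\mu$ to $\nu$ form a basis of
$\Hom_{\Sch}(\mu,\nu)$.
\end{introthm}

The same comparison shows that the basis theorem of \cite{DJM} can be dropped
from our inputs; see Remark~\ref{rem:DJM}. The results
\cite[Theorems A and B]{SW} concern the affine category $\ASch$. We neither use
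nor reprove them.

\subsection{Earlier works}

The only earlier proof of Theorem~\ref{th:A} known to us is the one in
\cite{SW}; the quantum analogue in \cite{SSW} follows a similar strategy. We
keep its outer frame, which is to map a spanning set onto the cellular basis.
Two further ideas are adapted from \cite[\S5.2]{SW}: moving a dot leftwards to
convert it into a double crossing with a red strand, and peeling off the last
red strand. The two identities in Lemma~\ref{lem:id} are known from
\cite{SWweb}. Brundan and Ivanov \cite{BI} gave a new treatment of affine webs,
including the second identity, but not of red strands or cyclotomic quotients.

Triangular factorizations of cyclotomic $q$-Schur algebras go back to Du and Rui
\cite{DR} and play a role in Wada's presentation \cite{Wa}; see \cite{BS} for the
general framework. Rewriting paths until no peak is left is a classical device
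in the spirit of Newman \cite{Ne}, used recently for other algebras in
\cite[\S7]{Mau}. Our contribution is to derive the factorization directly from
the relations of $\Sch$, before any basis is known, and to deduce
Theorem~\ref{th:A} from it. The passage to top degree terms in
Section~\ref{sec:elem} is a standard technique (cf.\ \cite{BK}), and related
double coset bases appear in \cite{DDY,BI}.

\subsection{Organization}

Section~\ref{sec:cat} contains the definitions and the quoted results. The
functor $\G$ is constructed in Section~\ref{sec:G}. In Section~\ref{sec:span} we
carry out the peak reduction and prove Theorem~\ref{th:A}.
Section~\ref{sec:elem}, on which the earlier sections do not depend, proves
Theorem~\ref{th:B}.

%==========================================================
\section{Webs and cyclotomic Schur categories}\label{sec:cat}

In this section we write out the definitions of \cite{BEEO,SW,DJM} as formulas
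and state the results that we quote. All categories are $\kk$-linear. In a
product $fg$ the factor $g$ acts first and is drawn below $f$. Permutations are
composed in the same way.

\subsection{The web category}

The strict monoidal category $\W$ is generated by objects $a\in\Z_{\ge1}$, the
black strands of thickness $a$, and by merges, splits and crossings
\[
\M_{a,b}\colon(a,b)\to(a+b),\qquad
\Delta_{a,b}\colon(a+b)\to(a,b),\qquad
\X_{a,b}\colon(a,b)\to(b,a).
\]
A strand of thickness $0$ is treated as absent, and a generator involving one is
an identity. Thus compositions may have zero parts. The relations are the
associativity of merges, the coassociativity of splits,
$\M_{a,b}\Delta_{a,b}=\binom{a+b}{a}1_{a+b}$, and, for $a+c=b+d$,
\begin{equation}\label{bialg}
\Delta_{b,d}\M_{a,c}=\sum_{t-s=d-a}
(\M_{s,b-s}\otimes\M_{d-t,t})(1_s\otimes\X_{a-s,c-t}\otimes1_t)
(\Delta_{s,a-s}\otimes\Delta_{c-t,t}),
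\end{equation}
where $0\le s\le\min(a,b)$ and $0\le t\le\min(c,d)$. For $(b,d)=(c,a)$ the term
$s=t=0$ is $\X_{a,c}$. By induction on thickness, crossings can therefore be
expressed through merges and splits. Reflection in a horizontal line is denoted
by $\div$.

Let $\Mat(\beta,\alpha)$ be the set of $\N$-matrices $A=(a_{yz})$ with row sums
$\beta$ and column sums $\alpha$. The \emph{chicken foot diagram}
$[A]\colon\alpha\to\beta$ splits the $z$th strand of $\alpha$ into \emph{toes}
of thicknesses $a_{1z},a_{2z},\dots$, reorders the toes by rows using the fewest
crossings, and merges the toes of row $y$ into the $y$th strand of $\beta$.

A composition $\alpha$ of $m$ cuts $[1,m]$ into consecutive blocks. Let
$\Sy_\alpha$ be its Young subgroup and put $E_\alpha=\sum_{w\in\Sy_\alpha}w$.
Let $\sigma_{a,b}$ be the sum of the shortest representatives of the cosets
$d\,\Sy_{(a,b)}$ in $\Sy_{a+b}$, so that $\sigma_{a,b}E_{(a,b)}=E_{(a+b)}$. Let
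$w_{a,b}\in\Sy_{a+b}$ send $i\mapsto i+b$ for $i\le a$, and $a+j\mapsto j$ for
$1\le j\le b$.

\begin{theorem}[{\cite[\S4, Theorem 4.10]{BEEO}}]\label{thm:BEEO}
The crossings make $\W$ a symmetric monoidal category, and the $[A]$ with
$A\in\Mat(\beta,\alpha)$ form a basis of $\Hom_{\W}(\alpha,\beta)$. Sending
$\alpha$ to the right module $E_\alpha\kk\Sy_m$, and
$\M_{a,b},\Delta_{a,b},\X_{a,b}$ to left multiplication by
$\sigma_{a,b},1,w_{a,b}$ in the appropriate positions, defines a fully faithful
functor.
\end{theorem}

Thus $[A]$ acts by $\sigma_Ad_A$, where $d_A$ is the permutation given by its
crossings and $\sigma_A$ comes from its merges. The Young subgroup of the toes
at the top is $\Sy_\beta\cap d_A\Sy_\alpha d_A^{-1}$, and $\sigma_A$ is a sum of
representatives of its left cosets in $\Sy_\beta$. Hence
\begin{equation}\label{coset}
\sigma_Ad_AE_\alpha=\sum_{w\in\Sy_\beta d_A\Sy_\alpha}w .
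\end{equation}
This double coset consists of the $w$ that, for all $y,z$, map exactly $a_{yz}$
elements of the $z$th block of $\alpha$ into the $y$th block of $\beta$.

For a semistandard tableau $T$ of shape $\la$ and content $\beta$, let
$A_T\in\Mat(\beta,\la)$ have as its $(y,z)$ entry the number of letters $y$ in
row $z$. Through Theorem~\ref{thm:BEEO}, the codeterminant basis of the
classical Schur algebra reads as follows.

\begin{theorem}[\cite{Gr}]\label{thm:Green}
The morphisms $[A_T][A_S]^\div$, for semistandard tableaux $T,S$ of a common
shape and of contents $\beta,\gamma$, form a basis of $\Hom_{\W}(\gamma,\beta)$.
\end{theorem}

For compositions $\beta^1,\dots,\beta^k$ with a common index set, let
\[
\sh(\beta^1,\dots,\beta^k)=[\,\diag\beta^1\mid\dots\mid\diag\beta^k\,]
\]
be the web that merges, for each $y$, the $y$th strands of all the $\beta^i$.

\begin{lemma}\label{lem:web}
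\begin{enumerate}
\item If $A=(A_1\mid\dots\mid A_k)$ and $A_i$ has row sums $\beta^i$, then
\[
[A]=\sh(\beta^1,\dots,\beta^k)\,([A_1]\otimes\dots\otimes[A_k]).
\]
\item If $[A]\colon(a,\alpha)\to(b,\beta)$ and $s=a_{11}$, then there are webs
$w'\colon\alpha\to(b-s,\gamma)$ and $w''\colon(a-s,\gamma)\to\beta$ with
\[
[A]=(\M_{s,b-s}\otimes w'')(1_s\otimes\X_{a-s,b-s}\otimes1_\gamma)
(\Delta_{s,a-s}\otimes w').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Merges are associative, splits are coassociative, and both slide through
crossings because $\W$ is symmetric monoidal. So toes with a common end may be
bundled. For (1), bundle the toes in each row of each $A_i$. For (2), bundle the
toes other than $a_{11}$ in the first column into a strand $a-s$, and those in
the first row into a strand $b-s$. The remaining toes form $\gamma$.
\end{proof}

\subsection{The categories $\ASch$ and $\Sch$}\label{ss:def}

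Adjoin to $\W$ a red strand for each $u\in\kk$; the letter $u$ always denotes a
red strand. Adjoin also \emph{dots}, \emph{traverse-ups} and
\emph{traverse-downs}
\[
\omega_a\colon a\to a,\qquad
\U_a\colon(a,u)\to(u,a),\qquad
\D_a\colon(u,a)\to(a,u).
\]
Reflection fixes $\omega_a$ and exchanges $\U_a$ with $\D_a$. For a composition
$\alpha$, let $\U_\alpha\colon(\alpha,u)\to(u,\alpha)$ be the evident composite
of traverse-ups. With $v^{\underline t}=v(v-1)\cdots(v-t+1)$, put
\[
\omega_{a,r}=\M_{r,a-r}(\omega_r\otimes1_{a-r})\Delta_{r,a-r},\qquad
g_a(u)=\sum_{t=0}^a(-u)^{\underline t}\,\omega_{a,a-t},
\]
\[
P_{a,b}=(\D_b\otimes1_a)(1_u\otimes\X_{a,b})(\U_a\otimes1_b)
\colon(a,u,b)\to(b,u,a).
\]
For $f\colon(a-t,\epsilon,b-t)\to(b-t,\epsilon,a-t)$, where $\epsilon$ is empty
or a red strand, put
\[
\langle f\rangle_t=(\M_{t,b-t}\otimes1_\epsilon\otimes\M_{a-t,t})
(1_t\otimes f\otimes1_t)
(\Delta_{t,a-t}\otimes1_\epsilon\otimes\Delta_{b-t,t}).
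\]

\begin{definition}[{\cite[\S3.1]{SW}}]
The strict monoidal category $\ASch$ has the above generators. Its relations are
those of $\W$, the following ones, and their reflections:
\begin{gather}
(\omega_b\otimes1_a)\X_{a,b}=\sum_{t=0}^{\min(a,b)}t!\,
\big\langle\X_{a-t,b-t}(1_{a-t}\otimes\omega_{b-t})\big\rangle_t,\label{R1}\\
\omega_{a+b}\M_{a,b}=\M_{a,b}(\omega_a\otimes\omega_b),\label{R2}\\
\D_a\U_a=g_a(u)\otimes1_u,\qquad \U_a\D_a=1_u\otimes g_a(u),\label{R3}\\
P_{a,b}=\sum_{t=0}^{\min(a,b)}t!\,\big\langle(1_{b-t}\otimes\U_{a-t})
(\X_{a-t,b-t}\otimes1_u)(1_{a-t}\otimes\D_{b-t})\big\rangle_t,\label{R4}\\
\U_\beta(w\otimes1_u)=(1_u\otimes w)\U_\alpha
\quad\text{for a merge or split }w\colon\alpha\to\beta.\label{R5}
\end{gather}
\end{definition}

The balloon relation listed in \cite{SW} is omitted, since it follows from
\eqref{R2} and the relations of $\W$. Merges and splits generate $\W$, so
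\eqref{R5} holds for every web $w$. The reflections of \eqref{R3} and \eqref{R4}
are relations of the same form.

As in \cite[\S4.3]{SW}, the category $\Sch$ is the quotient of the full
subcategory of $\ASch$ on the objects
\[
\mu=(\mu^{(0)},u_1,\mu^{(1)},\dots,u_\ell,\mu^{(\ell)})
\]
by the relations $1_\mu=0$ for $\mu^{(0)}\ne\emptyset$. The remaining objects
are the strict $\ell$-multicompositions. Those of total thickness $m$ form the
set $\Lambda^\ell(m)$, and $\Par^\ell(m)$ is its subset of multipartitions.
Morphisms preserve $m$, which we fix from now on. Erasing the red strands of
$\mu$ leaves a composition $\bar\mu$, and we write $E_\mu=E_{\bar\mu}$ and
$\Sy_\mu=\Sy_{\bar\mu}$.

A \emph{word} is a composable sequence of generators, each tensored with
identities. Its \emph{objects} are the sources and targets of these factors. A
dot-free word is \emph{rising} if it contains no $\D$, \emph{falling} if it
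contains no $\U$, and \emph{flat} if it contains neither. By the interchange law
a flat word is a tensor product of webs, one in each component. Erasing the red
strands of a rising word leaves its \emph{underlying web}.

\subsection{Cyclotomic Schur algebras}

The degenerate affine Hecke algebra $\AH_m$ is generated by $\kk\Sy_m$ and
$\kk[x_1,\dots,x_m]$, subject to
\[
x_{i+1}=s_ix_is_i-s_i,\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\]
Here $s_i=(i,i+1)$; it commutes with the polynomials symmetric in $x_i,x_{i+1}$.
The anti-involution $*$ fixes all $s_i$ and $x_j$. Let
$\HH=\AH_m/\big(\prod_{i=1}^\ell(x_1-u_i)\big)$. By the PBW theorem, the
elements $wx_1^{k_1}\cdots x_m^{k_m}$ form a basis of $\AH_m$, and those with
all $k_j<\ell$ form a basis of $\HH$; see \cite[\S6]{AMR} and \cite{BK}. (Our
signs are those of \cite{SW}. Negating all $x_j$ and $u_i$ gives the other
common convention.)

Let $\mu$ be an object with any number of red strands $u_1,u_2,\dots$, and let
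$n_i$ be the total black thickness to the left of $u_i$. Put
\[
\pi_\mu=\prod_i\prod_{j\le n_i}(x_j-u_i),\qquad
m_\mu=E_\mu\pi_\mu=\pi_\mu E_\mu=m_\mu^*\in\AH_m .
\]
For an object $\mu$ of $\Sch$, let $M^\mu=m_\mu\HH$. If $\mu^{(0)}\ne\emptyset$,
then $\prod_i(x_1-u_i)$ divides $\pi_\mu$, and so $M^\mu=0$. The category $\DJM$
has the same objects as $\Sch$, with morphism spaces $\Hom_\HH(M^\mu,M^\nu)$.
The sum of these spaces over $\mu,\nu\in\Lambda^\ell(m)$ is the cyclotomic Schur
algebra.

The \emph{letters} of $\nu\in\Lambda^\ell(m)$ are its black strands, ordered
from left to right. Those in $\nu^{(p)}$ have \emph{level} $p$. For
$\la\in\Par^\ell(m)$, the set $\SST(\la,\nu)$ consists of the tuples
$\bT=(T_1,\dots,T_\ell)$ of semistandard tableaux in these letters, of total
content $\bar\nu$, such that $T_q$ has shape $\la^{(q)}$ and contains no letter
of level less than $q$.

Let $\ft^\la$ be the tableau filled with $1,\dots,m$ along successive rows. For
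a standard $\la$-tableau $\ft$, let $w_\ft$ be the permutation taking $\ft^\la$
to $\ft$; it is written $d(\ft)^*$ in \cite{DJM,SW}. Let $\nu(\ft)$ be obtained
from $\ft$ by replacing each entry with the letter of $\nu$ whose block contains
it.

\begin{theorem}[{\cite[Theorem 6.6]{DJM}}; for the degenerate case see also
{\cite[\S2]{HHL}}]\label{thm:DJM}
The space $\Hom_\HH(M^\mu,M^\nu)$ has a basis $\{\phi_{\bT\bS}\}$, indexed by
$\la\in\Par^\ell(m)$, $\bT\in\SST(\la,\nu)$ and $\bS\in\SST(\la,\mu)$, where
\[
\phi_{\bT\bS}(m_\mu)=\sum_{\nu(\ft)=\bT,\ \mu(\fs)=\bS}w_\ft\,m_\la\,w_\fs^{-1}
\qquad(\ft,\fs\text{ standard}).
\]
Together these bases form a cellular basis of the cyclotomic Schur algebra.
\end{theorem}

Put $A_\bT=(A_{T_1}\mid\dots\mid A_{T_\ell})$. We let $[\bT]\colon\la\to\nu$
denote \emph{any} rising word with underlying web $[A_\bT]$. The SST-diagrams of
\cite[\S4.5]{SW} are such words, and the choice will turn out not to matter.

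%==========================================================
\section{The functor $\G$}\label{sec:G}

In this section we construct $\G$ and evaluate it on the double SST diagrams.

\subsection{Words as elements of the Hecke algebra}

Put
\begin{equation}\label{hat}
\begin{gathered}
\widehat\M_{a,b}=\sigma_{a,b},\qquad \widehat\X_{a,b}=w_{a,b},\qquad
\widehat\Delta_{a,b}=\widehat\U_a=1,\\
\widehat\omega_a=x_1\cdots x_a,\qquad \widehat\D_a=(x_1-u)\cdots(x_a-u),
\end{gathered}
\end{equation}
with all indices shifted by the black thickness to the left of the generator.
Extend $f\mapsto\hat f\in\AH_m$ multiplicatively to words, and linearly to
formal combinations of words.

\begin{lemma}\label{lem:star}
For every word $f\colon\mu\to\nu$, we have
$\hat f\,m_\mu=m_\nu\,(\widehat{f^\div})^*$ in $\AH_m$.
\end{lemma}

\begin{proof}
The identity is stable under composition, and $*$ exchanges the identities for
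$f$ and $f^\div$. So four cases suffice. For a merge or a traverse-down it says
$\hat fm_\mu=m_\nu$. For a crossing or a dot it says $\hat fm_\mu=m_\nu\hat f$.
All four follow from the definition of $m_\mu$, as $\pi_\mu$ is symmetric in the
variables of each component.
\end{proof}

\subsection{Two identities}

Iterating $x_{i+1}=s_ix_is_i-s_i$ gives, for $0\le k\le j$,
\begin{equation}\label{conj}
x_{j+1}=c\,x_{k+1}\,c^{-1}-\sum_{k<l\le j}(l,j+1),\qquad
c=s_js_{j-1}\cdots s_{k+1}.
\end{equation}
We shall twice meet elements $F(j,k)$, for $0\le k\le j\le b$, and a scalar $v$
such that
\begin{equation}\label{rec}
F(j,k)=F(j+1,k+1)+(v-j+k)\,F(j+1,k)\qquad(j<b).
\end{equation}
Expand $F(0,0)$ by this rule. Each of the $\binom bt$ paths to $(b,b-t)$ has
weight $v^{\underline t}$, so
\begin{equation}\label{sol}
F(0,0)=\sum_{t=0}^b\binom bt\,v^{\underline t}\,F(b,b-t).
\end{equation}

\begin{lemma}\label{lem:id}
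Let $Q_t=\langle\X_{a-t,b-t}(1_{a-t}\otimes\omega_{b-t})\rangle_t$. Then
\begin{enumerate}
\item $(x_1-u)\cdots(x_b-u)\,E_{(b)}=\widehat{g_b(u)}\,E_{(b)}$ in $\AH_b$;
\item $x_1\cdots x_b\,w_{a,b}\,E_{(a,b)}=\sum_tt!\,\widehat Q_t\,E_{(a,b)}$ in
$\AH_{a+b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\kk=\Z[u]$. By the PBW theorem we may then cancel nonzero integers.

(1) Let $E=E_{(b)}$ and
\[
F(j,k)=E\,(x_{j+1}-u)\cdots(x_b-u)\,x_1\cdots x_k\,E .
\]
Substitute \eqref{conj} for $x_{j+1}$. The permutations that appear move only
$k+1,\dots,j+1$, so they commute with the other polynomial factors and are
absorbed by $E$. This gives \eqref{rec} with $v=-u$. Since
\[
F(0,0)=b!\,(x_1-u)\cdots(x_b-u)E,\qquad
F(b,b-t)=t!\,(b-t)!\,\widehat\omega_{b,b-t}E,
\]
the claim is \eqref{sol} divided by $b!$.

(2) Let $E=E_{(a,b)}$, $w=w_{a,b}$, $\xi_k=x_{a+1}\cdots x_{a+k}$, and
$z_j=w^{-1}x_jw$ for $j\le b$. By \eqref{conj} with $k=0$, the element
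$y_i=x_i+\sum_{l<i}(l,i)$ is the conjugate of $x_1$ by a permutation taking $1$
to $i$. As $x_1$ commutes with the stabilizer of $1$, we get
$w^{-1}y_jw=y_{a+j}$, that is,
\[
z_j=x_{a+j}+\sum_{i\le a}(i,a+j).
\]

Say that $\tau\in\Sy_{a+j}$ has \emph{type} $(j,k)$ if, among $a+1,\dots,a+j$,
exactly the last $j-k$ are mapped into $[1,a]$. For such a $\tau$ put
\[
F(j,k)=E\,z_{j+1}\cdots z_b\,\tau\,\xi_k\,E,
\]
and put $F(j,k)=0$ if there is none, that is, if $j-k>a$. The choice of $\tau$
is immaterial. Indeed, the permutations of a given type form one double coset
$\Sy_{(a,j)}\tau\Sy_a$, the group $\Sy_{(a,j)}$ commutes with
$z_{j+1},\dots,z_b$, and $\Sy_a$ commutes with $\xi_k$.

Let $N=a+j+1$ and $c=s_{a+j}\cdots s_{a+k+1}$. Then $x_N$ commutes with $\tau$,
and $c$ commutes with $\xi_k$. Using \eqref{conj} and
$\tau\,(l,N)=(\tau(l),N)\,\tau$, we obtain
\[
z_{j+1}\tau\xi_k=\tau c\,\xi_{k+1}\,c^{-1}
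-\sum_{a+k<l\le a+j}(\tau(l),N)\,\tau\,\xi_k+\sum_{i\le a}(i,N)\,\tau\,\xi_k .
\]
The first sum cancels $j-k$ terms of the second. The $a-j+k$ surviving terms are
those with $\tau^{-1}(i)\le a$, and for them $(i,N)\tau$ has type $(j+1,k)$.
Moreover $\tau c$ has type $(j+1,k+1)$, and $c^{-1}E=E$. As the $z_j$ commute,
this proves \eqref{rec} with $v=a$.

Now write $\widehat Q_t=\sigma\,w_t\,\xi_{b-t}$, where $\sigma$ comes from the
two merges and $w_t$ from the crossing. Then $w^{-1}w_t$ has type $(b,b-t)$, and
$wE=E_{(b,a)}w$ with $E_{(b,a)}=\sigma E_{(t,b-t,a-t,t)}$. Hence
\[
wF(0,0)=a!\,b!\,x_1\cdots x_b\,wE,\qquad
wF(b,b-t)=t!^2\,(a-t)!\,(b-t)!\,\widehat Q_tE .
\]
Multiplying \eqref{sol} on the left by $w$ and dividing by $a!\,b!$ gives (2).
\end{proof}

\subsection{Construction of $\G$}

\begin{theorem}\label{thm:G}
There is a functor $\G\colon\Sch\to\DJM$ that is the identity on objects and
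sends a word $f\colon\mu\to\nu$ to left multiplication by $\hat f$ on $M^\mu$.
\end{theorem}

On generators these are the maps prescribed in \cite[\S4.4]{SW}.

\begin{proof}
Lemma~\ref{lem:star} shows that $\hat fM^\mu\subseteq M^\nu$. We have seen that
$M^\mu=0$ if $\mu^{(0)}\ne\emptyset$. Generators acting on disjoint strands give
commuting elements of $\AH_m$, so the interchange law is respected.

Since $m_\mu=E_\mu\pi_\mu$, a relation $\rho=0$ with source $\mu$ is respected
once $\hat\rho E_\mu=0$ in $\AH_m$. It suffices to check this on the strands
involved in $\rho$. For the relations of $\W$ it holds by
Theorem~\ref{thm:BEEO}. For \eqref{R2}, \eqref{R5} and their reflections it
holds because $\sigma_{a,b}$ commutes with symmetric polynomials. For \eqref{R3}
it is Lemma~\ref{lem:id}(1), and for \eqref{R1} it is Lemma~\ref{lem:id}(2). The
reflection of \eqref{R1} follows by applying $*$ and Lemma~\ref{lem:star}, with
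no red strands. Finally, the automorphism of $\AH_{a+b}$ that fixes each $s_i$
and sends each $x_j$ to $x_j-u$ turns Lemma~\ref{lem:id}(2) into the identity
required for \eqref{R4}.
\end{proof}

\begin{proposition}\label{prop:SST}
For $\bT\in\SST(\la,\nu)$ and $\bS\in\SST(\la,\mu)$, and for any choice of the
words $[\bT]$ and $[\bS]$, we have $\G([\bT][\bS]^\div)=\phi_{\bT\bS}$.
\end{proposition}

\begin{proof}
Since $\widehat\U_a=1$, the element $\widehat{[\bT]}E_\la$ depends only on the
underlying web $[A_\bT]$. By \eqref{coset} it is the sum over the double coset
of $A_\bT$. The cosets $w\Sy_\la$ in this double coset correspond, by
$w\mapsto w\ft^\la$, to the tableaux $\ft$ with increasing rows and
$\nu(\ft)=\bT$. These are standard, because the columns of $\bT$ increase
strictly. Hence
\[
\widehat{[\bT]}\,m_\la=\sum_{\nu(\ft)=\bT}w_\ft\,m_\la .
\]
Lemma~\ref{lem:star} and the same formula for $\bS$ give
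\[
\widehat{[\bS]^\div}\,m_\mu=\big(\widehat{[\bS]}\,m_\la\big)^*
=\sum_{\mu(\fs)=\bS}m_\la\,w_\fs^{-1}.
\]
Left multiplication by $\widehat{[\bT]}$ now yields $\phi_{\bT\bS}(m_\mu)$.
\end{proof}

%==========================================================
\section{Peak reduction and the double SST basis}\label{sec:span}

In this section we show that the double SST diagrams span, and deduce
Theorem~\ref{th:A}. A word that has an object with $\mu^{(0)}\ne\emptyset$
vanishes in $\Sch$, and we discard such words throughout.

\subsection{Removing dots and peaks}

The \emph{height} of $\mu\in\Lambda^\ell(m)$ is $\sum_pp\,|\mu^{(p)}|$, which is
at most $\ell m$. It is raised by $a$ under $\U_a$, lowered by $a$ under $\D_a$,
and unchanged under the other generators.

\begin{lemma}\label{lem:dot}
A dot on an object of height $h$ equals, in $\Sch$, a linear combination of
dot-free words whose objects all have height at most $h$.
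\end{lemma}

\begin{proof}
Let the dot be $\omega_b$. Use induction on $b$ and, for fixed $b$, on the
number of black strands between the dot and the nearest red strand on its left.
Such a red strand exists because $\mu^{(0)}=\emptyset$.

If the left neighbor of the dot is a red strand $u$, then \eqref{R3} gives
\[
1_u\otimes\omega_b=\U_b\D_b-\sum_{t\ge1}(-u)^{\underline t}\;
1_u\otimes\omega_{b,b-t}.
\]
If it is a black strand $a$, then \eqref{R1} and $\X_{b,a}\X_{a,b}=1$ give
\[
1_a\otimes\omega_b=\X_{b,a}(\omega_b\otimes1_a)\X_{a,b}
-\sum_{t\ge1}t!\,\X_{b,a}Q_t .
\]
The word $\U_b\D_b$ has the required form. Every other term stays at height $h$
and has at most one dot, which is thinner or closer to the red strand.
\end{proof}

A \emph{peak} is a word $\D_b\,w\,\U_a$ with $w$ flat, possibly empty. Its
height is that of the objects of $w$.

\begin{lemma}\label{lem:peak}
A peak of height $h$ equals, in $\Sch$, a linear combination of dot-free words
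whose objects all have height less than $h$.
\end{lemma}

\begin{proof}
Suppose that $\U_a$ crosses the $j$th red strand and $\D_b$ crosses the $i$th.
Write $w$ as a tensor product of webs $w_k$, one in each component. For $k\ne j$
the web $w_k$ does not touch the output of $\U_a$, so it may be performed before
$\U_a$, at height $h-a$. We may thus assume that $w=w_j$.

If $i\ne j$, then neither $w_j$ nor $\U_a$ touches the input of $\D_b$. So
$\D_b$ may be performed first, and the resulting word visits only the heights
$h-a$, $h-a-b$ and $h-b$.

Let $i=j$ and $u=u_j$. By Theorem~\ref{thm:BEEO} we may assume that
$w_j\colon(a,\alpha)\to(b,\beta)$ is a chicken foot diagram, and we factor it as
in Lemma~\ref{lem:web}(2). Slide its outer split $\Delta_{s,a-s}$ and outer
merge $\M_{s,b-s}$ to the left of the red strand, by \eqref{R5} and its
reflection. The strand $s$ now crosses the red strand and comes straight back,
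which gives $g_s(u)$ by \eqref{R3}. Therefore
\begin{multline*}
(\D_b\otimes1_\beta)(1_u\otimes w_j)(\U_a\otimes1_\alpha)\\
=(\M_{s,b-s}\otimes1_u\otimes w'')\,
\big(g_s(u)\otimes P_{a-s,b-s}\otimes1_\gamma\big)\,
(\Delta_{s,a-s}\otimes1_u\otimes w').
\end{multline*}
By \eqref{R4}, the factor $P_{a-s,b-s}$ is a combination of dot-free words that
first descend from height $h-a$ and then ascend to height $h-b$. Perform
$g_s(u)$ after it, at height $h-b$, and remove its dots by Lemma~\ref{lem:dot}.
No object then has height above $\max(h-a,h-b)$, which is less than $h$.
\end{proof}

\begin{proposition}\label{prop:tri}
Every morphism of $\Sch$ is a linear combination of products $fg$ with $f$
rising and $g$ falling.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dot} it suffices to treat a dot-free word. Let $N_h$ be the
number of its subwords that are peaks of height $h$. If there is no peak, then
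every $\D$ acts before every $\U$, and we are done.

Otherwise, rewrite one peak, of height $h$ say, by Lemma~\ref{lem:peak}. The
inserted pieces lie entirely below height $h$, so they take no part in any peak
of height $h$ or more. In each resulting word, $N_h$ has thus dropped by one,
and $N_{h'}$ is unchanged for $h'>h$. We conclude by induction on
$(N_{\ell m},\dots,N_1)$ in the lexicographic order.
\end{proof}

\subsection{Rising words}

A \emph{layering} of $\nu$ is a tuple $\bbe=(\beta^1,\dots,\beta^\ell)$ of
compositions, each indexed by the letters of $\nu$, such that
$\sum_q\beta^q=\bar\nu$ and $\beta^q$ vanishes on the letters of level less than
$q$. We also write $\bbe$ for the object $(u_1,\beta^1,\dots,u_\ell,\beta^\ell)$.
Note that the contents of the components of any $\bT\in\SST(\la,\nu)$ form a
layering of $\nu$.

\begin{lemma}\label{lem:rise}
There are rising words $Z_\bbe\colon\bbe\to\nu$, one for each layering of $\nu$,
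with the following properties.
\begin{enumerate}
\item The underlying web of $Z_\bbe$ is $\sh(\beta^1,\dots,\beta^\ell)$.
\item Every rising word $f\colon\la\to\nu$ with $\la\in\Lambda^\ell(m)$ is a
linear combination of products $Z_\bbe\,w$ with $w$ flat.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\ASch$, allow zero parts in $\nu$, and use induction on $\ell$ for
all $m$. For $\ell=1$ a rising word is flat, and $Z_\bbe=1$.

Let $\ell>1$. Put $u=u_\ell$ and write $\nu=(\nu',u,\nu^{(\ell)})$ and
$\la=(\la',u,\la^{(\ell)})$. A layering $\bbe$ of $\nu$ amounts to a
decomposition $\nu^{(\ell)}=\delta+\beta^\ell$ together with a layering $\bbe'$
of the $(\ell-1)$-multicomposition $(\nu',\delta)$. Define
\[
Z_\bbe=\big(1_{\nu'}\otimes1_u\otimes\sh(\delta,\beta^\ell)\big)
\big(1_{\nu'}\otimes\U_\delta\otimes1_{\beta^\ell}\big)
\big(Z_{\bbe'}\otimes1_u\otimes1_{\beta^\ell}\big).
\]
Then (1) follows from Lemma~\ref{lem:web}(1).

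For (2), we first note that $f$ has the form
\begin{equation}\label{form}
(1_{\nu'}\otimes1_u\otimes w)\,
(1_{\nu'}\otimes\U_\alpha\otimes1_{\la^{(\ell)}})\,
(f'\otimes1_u\otimes1_{\la^{(\ell)}}),
\end{equation}
where $f'\colon\la'\to(\nu',\alpha)$ is rising and
$w\colon(\alpha,\la^{(\ell)})\to\nu^{(\ell)}$ is a web. Indeed, the identity has
this form, and the interchange law shows that the form survives left
multiplication by a rising generator. A generator to the right of $u$ joins $w$,
a generator to the left of $u$ joins $f'$, and a traverse-up across $u$ joins
$\U_\alpha$.

By Theorem~\ref{thm:BEEO} and Lemma~\ref{lem:web}(1), we may assume that
$w=\sh(\delta,\beta^\ell)(w'\otimes w_\ell)$, with webs
$w'\colon\alpha\to\delta$ and $w_\ell\colon\la^{(\ell)}\to\beta^\ell$. Slide
$w'$ through $\U_\alpha$ by \eqref{R5}. Applying the induction hypothesis to
$(1_{\nu'}\otimes w')f'\colon\la'\to(\nu',\delta)$ then puts \eqref{form} in the
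required form.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

\begin{theorem}\label{thm:main}
For $\mu,\nu\in\Lambda^\ell(m)$, the morphisms $[\bT][\bS]^\div$, with
$\la\in\Par^\ell(m)$, $\bT\in\SST(\la,\nu)$ and $\bS\in\SST(\la,\mu)$, form a
basis of $\Hom_{\Sch}(\mu,\nu)$. The functor $\G$ is an isomorphism of
categories. The induced isomorphism from
$\bigoplus_{\mu,\nu\in\Lambda^\ell(m)}\Hom_{\Sch}(\mu,\nu)$ to the cyclotomic
Schur algebra takes $[\bT][\bS]^\div$ to $\phi_{\bT\bS}$.
\end{theorem}

\begin{proof}
We suppress the red strands in flat words. By Proposition~\ref{prop:tri},
Lemma~\ref{lem:rise} and its reflection, $\Hom_{\Sch}(\mu,\nu)$ is spanned by
the morphisms
\[
Z_\bbe\,(w_1\otimes\dots\otimes w_\ell)\,Z_\bga^\div ,
\]
where $\bbe$ and $\bga$ are layerings of $\nu$ and $\mu$, and
$w_q\in\Hom_{\W}(\gamma^q,\beta^q)$. By Theorem~\ref{thm:Green} we may take
$w_q=[A_{T_q}][A_{S_q}]^\div$, with $T_q,S_q$ semistandard of a common shape
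$\la^{(q)}$ and of contents $\beta^q,\gamma^q$.

By the definition of a layering, $\bT=(T_1,\dots,T_\ell)$ lies in
$\SST(\la,\nu)$ and $\bS=(S_1,\dots,S_\ell)$ lies in $\SST(\la,\mu)$. The word
\[
Z_\bbe\,([A_{T_1}]\otimes\dots\otimes[A_{T_\ell}])
\]
is rising, and its underlying web is $[A_\bT]$ by Lemma~\ref{lem:web}(1). Choose
it as $[\bT]$, and choose $[\bS]$ likewise. With these choices the morphisms
$[\bT][\bS]^\div$ span.

By Proposition~\ref{prop:SST} and Theorem~\ref{thm:DJM}, $\G$ sends this
spanning family to the basis $\{\phi_{\bT\bS}\}$. So the family is a basis and
$\G$ is an isomorphism. Any other choice of $[\bT]$ and $[\bS]$ gives the same
image under $\G$, hence the same morphism.
\end{proof}

%==========================================================
\section{The elementary diagram basis}\label{sec:elem}

In this section we deduce Theorem~\ref{th:B}. Fix $\mu,\nu\in\Lambda^\ell(m)$.
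For a letter $y$ of $\nu$ and a letter $z$ of $\mu$, let $t_{yz}$ be the smaller
of their levels.

Choose $A\in\Mat(\bar\nu,\bar\mu)$. For each toe $(y,z)$, of thickness
$a=a_{yz}$, choose a partition $\eta=\eta_{yz}$ with fewer than $t_{yz}$ parts,
each at most $a$. Place $\omega_{a,\eta_1}\omega_{a,\eta_2}\cdots$ at the bottom
of this toe in $[A]$. Then draw in the red strands so that each meets the
diagram only in toes, and meets each toe at most once. Fixing one drawing for
each datum $(A,(\eta_{yz}))$ gives the \emph{bounded elementary diagrams}, the
set $\mathrm{ParMat}^\flat_{\nu,\mu}$ of \cite{SW}.

\begin{proposition}\label{prop:elem}
The functor $\G$ sends the bounded elementary diagrams to a basis of
$\Hom_\HH(M^\mu,M^\nu)$.
\end{proposition}

\begin{proof}
Filter $\AH_m$ and $\HH$ by degree in the $x_j$. By the PBW theorem,
$\gr\AH_m=\kk[x_1,\dots,x_m]\rtimes\Sy_m$, and $\gr\HH$ is its quotient by all
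the $x_j^\ell$. Evaluation at $m_\mu$ identifies $\Hom_\HH(M^\mu,M^\nu)$ with a
submodule $V$ of $M^\nu\subseteq\HH$.

Let $p(j)$ and $q(j)$ be the levels of the letters of $\nu$ and $\mu$ whose
blocks contain $j$. Let $K$ be the graded module of all $h\in\gr\HH$ that are
left $\Sy_\nu$-invariant, right $\Sy_\mu$-invariant, and satisfy
$x_j^{p(j)}h=0=hx_j^{q(j)}$ for all $j$. Write $h=\sum_ww\,h_w$ with polynomial
coefficients. By invariance, $h$ is determined by the $h_{d_A}$, and these must
be symmetric in the variables of each toe. The other conditions say that the
variables of the toe $(y,z)$ occur only with exponents at least $\ell-t_{yz}$.
Hence $h\mapsto(h_{d_A})_A$ identifies
\[
K\cong\bigoplus_A\bigotimes_{y,z}K_{A,y,z},
\]
where $K_{A,y,z}$ consists of the symmetric polynomials in $a=a_{yz}$ variables
with all exponents in $[\ell-t_{yz},\ell-1]$. The elementary symmetric
polynomial $e_\eta$ is the monomial symmetric polynomial of the conjugate
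partition plus terms lower in dominance. So the polynomials
$e_\eta\,e_a^{\ell-t_{yz}}$, with $\eta$ as above, form a basis of $K_{A,y,z}$.

We claim that $\gr V\subseteq K$. The invariance is clear. Replace the black
strands of $\nu$ by strands of thickness one, and let $f$ be the word that drags
the $j$th of them to the far left. Its target has a nonempty zeroth component,
so $\hat f\pi_\nu=0$ in $\HH$ by Lemma~\ref{lem:star}, and thus $\hat fV=0$. The
top degree term of $\hat f$ is a permutation times $x_j^{p(j)}$. Hence
$x_j^{p(j)}\gr V=0$. Doing the same for $\mu$ and applying $*$ gives an element
that kills $m_\mu$, and hence $V$, on the right. This shows
$(\gr V)\,x_j^{q(j)}=0$ and proves the claim.

Now let $f$ be a bounded elementary diagram, and compute the top degree term of
$\hat fm_\mu$ in $\gr\AH_m$, where polynomials slide freely along toes. Consider
a toe of thickness $a$ running from level $q$ to level $p$. Each $\omega_{a,r}$
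on it acts as $e_r$. It passes $\max(q-p,0)$ traverse-downs, each acting as
$e_a$, and $\pi_\mu$ contributes $e_a^{\ell-q}$. So the top degree term is
\[
\sigma_Ad_A\,F\,E_\mu,\qquad
F=\prod_{y,z}e_{\eta_{yz}}\,e_{a_{yz}}^{\ell-t_{yz}},
\]
each factor being taken in the variables of its toe. By \eqref{coset}, its image
in $\gr\HH$ has coordinate $F$ at $A$ and coordinate $0$ at every other matrix.
These terms form a homogeneous basis of $K$. Therefore $\gr V=K$, and the
elements $\hat fm_\mu$ form a basis of $V$.
\end{proof}

\begin{theorem}\label{thm:elem}
The bounded elementary diagrams from $\mu$ to $\nu$ form a basis of
$\Hom_{\Sch}(\mu,\nu)$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:elem} with Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:DJM}
Theorem~\ref{thm:DJM} entered only in the last paragraph of the proof of
Theorem~\ref{thm:main}, and the basis property used there can be recovered from
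Proposition~\ref{prop:elem}. That proposition shows that $\G$ is full, so the
elements $\phi_{\bT\bS}=\G([\bT][\bS]^\div)$ span $\Hom_\HH(M^\mu,M^\nu)$.

The classical RSK correspondence, applied to each pair $(T_q,S_q)$, matches the
pairs $(\bT,\bS)$ with the tuples of $\N$-matrices $(A_1,\dots,A_\ell)$ such that
$A=\sum_qA_q$ lies in $\Mat(\bar\nu,\bar\mu)$ and $(A_q)_{yz}=0$ for $q>t_{yz}$.
An entry $a$ of $A$ with $t_{yz}=t$ can be so decomposed in
$\binom{a+t-1}{t-1}$ ways, which is also the number of choices of $\eta_{yz}$.
Thus there are as many $\phi_{\bT\bS}$ as bounded elementary diagrams. Over a
commutative ring, $n$ generators of a free module of rank $n$ form a basis, so
the $\phi_{\bT\bS}$ are a basis.

We claim no novelty for this count. It is the enumerative content of the higher
level RSK correspondence conjectured in \cite[\S5.3]{SW}, which is reported
there to have been proved by Eriksson.
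\end{rem}

\end{document}
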